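\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Condensation and large deviations for ZRP]{Large deviations for additive functionals of zero-range processes: condensation and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

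\begin{abstract}
We study local additive functionals of the stationary symmetric zero-range process on $\Z^d$ with jump rate of order $k^\beta$, $0<\beta\le1$. Suppose that the observable grows like $k^{\beta+\kappa}$, where $\kappa>0$ if $d\ge2$ and $\kappa>1$ if $d=1$. We prove a large deviation principle with speed $t^{1/(1+\kappa)}(\log t)^{\kappa/(1+\kappa)}$, which does not depend on the dimension. The rate function is a concave power on each side of the mean, with coefficient given by the best constant in a discrete Gagliardo--Nirenberg inequality. This covers the occupation time of a site for all $\beta<1$ and $d\ge2$. For observables that grow no faster than the jump rate, we prove the large deviation principle with speed $t/\log t$ and an explicit rate function in dimension two, and with speed $t$ in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

An additive functional is the time integral of an observable along a Markov process. For a local observable of a conservative particle system, its large deviations depend on the dimension, because the same particles may return to the observed region many times. For independent walks \cite{cg84} and for symmetric exclusion \cite{lan92,cll04}, deviations of the occupation time over $[0,t]$ occur at the speeds
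\begin{equation}\label{classical}
\sqrt t\quad(d=1),\qquad t/\log t\quad(d=2),\qquad t\quad(d\ge3).
\end{equation}

The zero-range process is the basic model in which particles interact and a site can hold any number of them. Seo and Tsunoda \cite{st26} recently proved a large deviation principle at the first of these speeds, on the one-dimensional torus, for jump rates of linear growth and Lipschitz observables. They derive it from the large deviations of the empirical density, and they explain why this route is confined to one dimension. This leaves two questions. What happens in higher dimensions? And are the speeds \eqref{classical} the right ones when the observable is unbounded?

We answer both questions for jump rates of order $k^\beta$ and observables of order $k^\gamma$. In every dimension $d\ge2$ there is a sharp threshold at $\gamma=\beta$. For $\gamma\le\beta$ the speeds \eqref{classical} are correct (Theorems \ref{thm2} and \ref{thm3}). These two theorems include all the rates and observables considered in \cite{st26}. For $\kappa:=\gamma-\beta>0$ the speeds \eqref{classical} are wrong. Our main result, Theorem \ref{thm1}, gives the large deviation principle at the speed
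\[
t^{1/(1+\kappa)}(\log t)^{\kappa/(1+\kappa)}
\]
and identifies the rate function. It also holds in dimension one when $\kappa>1$. In particular, for $d\ge2$ and any $\beta<1$, an excess of occupation time at a site is far more likely than \eqref{classical} would suggest.

The mechanism is a temporary condensate. Gathering $m$ particles on a bounded set costs about $\beta m\log m$. Keeping them there costs an amount of order $m^\beta$ per unit time, while the functional gains an amount of order $m^\gamma$. Balancing the two costs for a total gain of order $t$ gives $m^{1+\kappa}\log m\approx t$. Optimizing over the shape of the condensate leads to a Gagliardo--Nirenberg constant. The stationary measures of these processes show no condensation at any density, so the condensate is created by the conditioning alone.

The upper bound in Theorem \ref{thm1} has two main steps. First we show that configurations below the condensate scale contribute only their mean. This uses a Hardy-type inequality whose spatial range is adapted to the number of particles at the observed site. Then we must show that the gathering cost and the holding cost add, although the natural estimates give each of them only separately. We do this with a Doob transform. Its Radon--Nikodym derivative measures the holding cost along each path, and its invariant measure still pays the full gathering cost.

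Let us place the results in the literature. Fluctuations of additive functionals have been studied since Kipnis and Varadhan \cite{kv86}; see \cite{gj13,gyz26} and the references there. For large deviations, the closest works are \cite{cg84,ben96} for independent particles, \cite{lan92,cll04} for exclusion, and \cite{st26}. The one-dimensional problem has also been studied by macroscopic fluctuation theory \cite{sm24,ism26}. Anomalous speeds caused by one large excursion are known for a single queue \cite{bgm13} and for the Ornstein--Uhlenbeck process \cite{nt18}. A discrete variational constant of a similar kind appears for intersection local times in \cite{cm09}. To our knowledge, no such result was known for an interacting particle system on $\Z^d$.

Several of our tools are borrowed. Writing the Dirichlet form as an average of one-particle forms is a known device \cite{hs19}, and we use it in the manner of the Hoffmann-Ostenhof inequality \cite{ho77}. The logarithmic profiles in dimension two come from \cite{cll04}. Theorem \ref{thm3} follows the classical scheme for reversible processes \cite{dv75,ds89} and is included to complete the picture. We do not treat bounded rates, nor the range $\kappa\le1$ in dimension one.

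Section \ref{sec:model} describes the model and states the results. Section \ref{sec:dir} collects estimates on the Dirichlet form, and Section \ref{sec:super} proves two super-exponential estimates. Theorem \ref{thm1} is proved in Section \ref{sec:main}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec:classical}.

The following conventions are in force.
\begin{itemize}
\item $\N=\{0,1,\dots\}$, and $x\sim y$ means that $x,y\in\Z^d$ are nearest neighbors.
\item $\delta_x$ is the configuration with a single particle, located at $x$.
\item $\mu[F]$ is the integral of $F$, and $\Ent(\mu|\nu)$ is the relative entropy.
\item The constants $c,C>0$ do not depend on $t$ and may change between lines. Unless another variable is indicated, $o(\cdot)$ refers to $t\to\infty$.
\end{itemize}

\section{Model and results}\label{sec:model}

\subsection{Zero-range process}

The process $(\eta_s)_{s\ge0}$ on $\N^{\Z^d}$ has generator
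\begin{equation}\label{gen}
(Lf)(\eta)=\frac1{2d}\sum_{x}\sum_{y\sim x}g(\eta(x))\,[f(\eta-\delta_x+\delta_y)-f(\eta)].
\end{equation}
We assume that $g(0)=0$, that $g(k)>0$ for $k\ge1$, and that for some $\beta\in(0,1]$,
\begin{gather}
g^*:=\sup_k|g(k+1)-g(k)|<\infty,\tag{LG}\label{LG}\\
g(k)\le Ck^\beta,\qquad g(k)-g(l)\ge c(k^\beta-l^\beta)-o(k^\beta)\quad\text{as $k\to\infty$},\tag{G}\label{G}
\end{gather}
uniformly in $0\le l\le k$. In particular $g(k)\ge c_1k^\beta$ for some $c_1>0$. Condition \eqref{G} holds if $g(k)/k^\beta\to1$. It also holds, with $\beta=1$, under the conditions (LG) and (M) of \cite{st26}. We do not assume that $g$ is monotone.

The law of \emph{fugacity} $y\ge0$ gives to $k\in\N$ the probability $y^k/(Z(y)g(1)\cdots g(k))$. The normalizing function $Z$ is entire. Let $\Phi(\rho)$ be the fugacity for which the mean equals $\rho$, and let $\nu_\rho$ be the corresponding product measure. Fix $\alpha>0$ and put $\varphi:=\Phi(\alpha)$ and $\nu:=\nu_\alpha$. Under \eqref{LG} the stationary process with marginal $\nu$ is well defined \cite{and82}. We denote its law by $\PP$.

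The Dirichlet form of the underlying random walk is
\[
\E(\psi):=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}(\psi(x)-\psi(y))^2.
\]
For a local function $f$ we write $D(f):=\nu[f(-Lf)]$.

\subsection{Large deviations for additive functionals}

Let $h$ depend only on the sites of a cube $A\ni0$, and put $|\eta|:=\sum_{x\in A}|\eta(x)|$. Define
\[
\Gamma_t:=\frac1t\int_0^th(\eta_s)\,ds,\qquad H(\rho):=\nu_\rho[h],\qquad \bar h:=H(\alpha).
\]
We say that $h$ has \emph{degree} $\gamma>0$ if $h(\eta)=h_\infty(\eta)+o(|\eta|^\gamma)$ as $|\eta|\to\infty$, where $h_\infty:\R_+^A\to\R$ is continuous and homogeneous of degree $\gamma$. For $\kappa:=\gamma-\beta>0$, let $K_\pm\in[0,\infty]$ be the smallest constants such that
\begin{equation}\label{GN}
\pm h_\infty(u)\le K_\pm\,\E(u^{\beta/2})\,\|u\|_1^{\kappa}
\end{equation}
for every finitely supported $u:\Z^d\to\R_+$. Thus $K_\pm>0$ exactly when $\pm h_\infty$ takes a positive value.

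\begin{theorem}\label{thm1}
Suppose that $g(k)/k^\beta\to1$ and that $h$ has degree $\beta+\kappa$, where $\kappa>0$ if $d\ge2$ and $\kappa>1$ if $d=1$. Then $K_\pm<\infty$, and $\Gamma_t$ satisfies a large deviation principle with speed $t^{1/(1+\kappa)}(\log t)^{\kappa/(1+\kappa)}$. The good rate function is given by $I(\bar h)=0$ and
\[
I(\bar h\pm y)=\left[(1+\kappa)\Big(\frac\beta\kappa\Big)^{\kappa}\frac{y}{K_\pm}\right]^{1/(1+\kappa)},\qquad y>0,
\]
where $y/0:=\infty$.
\end{theorem}

We call $h$ \emph{tame} if for every $\e>0$ there is $C_\e$ such that
\[
|h(\eta)-h(\xi)|\le\e(|\eta|+|\xi|)^\beta+C_\e(1+|\eta-\xi|^\beta)\qquad\text{for all }\eta,\xi.
\]
Bounded functions and functions of degree at most $\beta$ are tame. So are all local Lipschitz functions when $\beta=1$. A tame function satisfies
\begin{equation}\label{growth}
|h(\eta)|\le C(1+|\eta|^\beta).
\end{equation}

\begin{theorem}\label{thm2}
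Let $d=2$ and let $h$ be tame. Put
\[
\Upsilon(\rho):=\pi\big(\sqrt{\Phi(\rho)}-\sqrt{\Phi(\alpha)}\big)^2.
\]
Then $\Gamma_t$ satisfies a large deviation principle with speed $t/\log t$. The rate function $J_2$ is the lower semicontinuous convex envelope of $a\mapsto\inf\{\Upsilon(\rho):H(\rho)=a\}$. It is good and vanishes only at $\bar h$.
\end{theorem}

Let $\mathcal L$ be the set of local functions $f$ with $0<\inf f\le\sup f<\infty$ and $\nu[f^2]=1$.

\begin{theorem}\label{thm3}
Let $d\ge3$ and let $h$ satisfy \eqref{growth}. Then $\Gamma_t$ satisfies a large deviation principle with speed $t$. The rate function $J_d$ is the lower semicontinuous envelope of $a\mapsto\inf\{D(f):f\in\mathcal L,\ \nu[hf^2]=a\}$. It is convex and good, and vanishes only at $\bar h$.
\end{theorem}

For the occupation time of a site, the first two theorems read as follows.

\begin{corollary}
Let $h(\eta)=\eta(0)$.
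\begin{enumerate}
\item Suppose that $d\ge2$ and $g(k)/k^\beta\to1$ with $\beta<1$. Then, for $a>\alpha$,
\[
\lim_{t\to\infty}\frac{\log\PP(\Gamma_t\ge a)}{t^{\frac1{2-\beta}}(\log t)^{\frac{1-\beta}{2-\beta}}}
=-\left[(2-\beta)\Big(\frac\beta{1-\beta}\Big)^{1-\beta}\frac{a-\alpha}K\right]^{\frac1{2-\beta}},
\]
where $K$ is the best constant in $u(0)\le K\E(u^{\beta/2})\|u\|_1^{1-\beta}$.
\item Suppose that $d=2$ and $\beta=1$. Then the speed is $t/\log t$, and the rate function is the convex envelope of $\Upsilon$ on $\R_+$.
\end{enumerate}
\end{corollary}

For $g(k)=k$, part (2) is the result of Cox and Griffeath \cite{cg84}.

All three rate functions are monotone on each side of $\bar h$, and we may replace $h$ by $-h$. It therefore suffices to prove the upper bounds for the events $\{\Gamma_t\ge a\}$ with $a>\bar h$.

\section{The Dirichlet form}\label{sec:dir}

\subsection{Reduction to a box}

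Let $\Lambda:=\{x:|x|_\infty\le t^2\}$. For $\eta\in\N^\Lambda$, put $g_x:=g(\eta(x))$ if $x\in\Lambda$. If $x\notin\Lambda$, put $g_x:=\varphi$, $\delta_x:=0$ and $\eta(x):=0$. With $g_x$ in place of $g(\eta(x))$, formula \eqref{gen} defines a Markov chain on $\N^\Lambda$ in contact with reservoirs. This chain is reversible with respect to $\nu$.

\begin{lemma}
For large $t$, the two stationary processes can be coupled so that they agree on $A$ throughout $[0,t]$ with probability at least $1-e^{-t^2}$.
\end{lemma}

\begin{proof}
Start them from the same configuration in $\Lambda$, and let them jump together at the largest possible rate. Let $e_s(x)\le2\alpha$ be the mean absolute difference at site $x$ and time $s$. By \eqref{LG}, for $x$ not adjacent to $\Lambda^c$,
\[
e_s(x)\le C\int_0^s\max_{|y-x|\le1}e_u(y)\,du.
\]
Iterating $n=\lfloor t^2/2\rfloor$ times gives $e_s(x)\le2\alpha(Ct)^n/n!$ for $s\le t$ and $|x|_\infty\le t^2/4$. The expected number of jumps that touch $A$ and occur in only one process is thus at most $Ct(Ct)^n/n!\le e^{-t^2}$.
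\end{proof}

All our speeds are $O(t)$. From now on $\PP$, $L$ and $D$ refer to the chain in $\Lambda$. For a fixed local function the value of $D$ is unchanged when $t$ is large.

The measure $\nu$ satisfies $\nu[g_xF(\eta-\delta_x)]=\varphi\,\nu[F]$. For a probability measure $\mu=F^2\nu$ with $F\ge0$, put $\psi_\xi(x):=\sqrt\varphi\,F(\xi+\delta_x)$. Then
\begin{equation}\label{rep}
D(F)=\nu[\E(\psi_\xi)],\qquad \nu[\chi(\xi)\psi_\xi(x)^2]=\mu[g_x\,\chi(\eta-\delta_x)].
\end{equation}

\subsection{Entropy and changes of measure}

Let $f>0$ satisfy $\nu[f^2]=1$, and suppose that the ratios $f(\xi+\delta_x)/f(\xi)$ are bounded away from $0$ and $\infty$. Multiply the rate of each jump $\eta\to\eta'$ by $f(\eta')/f(\eta)$ and start from $f^2\nu$. This gives a stationary reversible chain $\PP^f$ with Dirichlet form
\begin{equation}\label{Df}
D^f(F)=\frac\varphi{2d}\sum_{\{x,y\}}\nu\big[f(\xi+\delta_x)f(\xi+\delta_y)\,(F(\xi+\delta_x)-F(\xi+\delta_y))^2\big].
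\end{equation}
On the interval $[0,s]$,
\begin{equation}\label{RN}
\frac{d\PP^f}{d\PP}=f(\eta_0)f(\eta_s)\exp\Big\{-\int_0^s\frac{Lf}f(\eta_u)\,du\Big\},\qquad
\Ent(\PP^f|\PP)=\Ent(f^2\nu|\nu)+sD(f).
\end{equation}
If $f^2\nu$ is a product measure with fugacities $\varphi_x$, where $\varphi_x=\varphi$ off $\Lambda$, then $f(\xi+\delta_x)=\sqrt{\varphi_x/\varphi}\,f(\xi)$. Hence $D(f)=\E(\sqrt{\varphi_\cdot})$.

We also use the elementary inequalities, valid for any two probability measures and any event $E$ with $Q(E)>0$,
\begin{equation}\label{ent}
\log\frac1{P(E)}\le\Ent(Q(\cdot|E)|P)\le\frac{\Ent(Q|P)+\log2}{Q(E)}.
\end{equation}

\begin{lemma}\label{DV}
Consider $\PP^f$ on an interval of length $s$, and put $\nu':=f^2\nu$.
\begin{enumerate}
\item Let $\QQ$ be a path law, and let $\mu=F^2\nu'$ be the time average of its one-time marginals. Then $\Ent(\mu|\nu')$ and $sD^f(F)$ are both at most $\Ent(\QQ|\PP^f)$.
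\item If $q$ is the total jump rate, a set $S$ is visited with probability at most $\nu'(S)+s\,\nu'[q\one_S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entropy bound in (1) follows from stationarity and convexity. For bounded $V$, the entropy inequality and the Feynman--Kac bound \cite[Appendix 1]{kl99} give
\[
s\mu[V]\le\Ent(\QQ|\PP^f)+s\sup\{\nu'[VG^2]-D^f(G):\nu'[G^2]=1\}.
\]
The map $G^2\nu'\mapsto D^f(G)$, $G\ge0$, is convex and lower semicontinuous on $\ell^1$. Taking the supremum over $V$ therefore proves (1). For (2), the expected number of jumps landing in $S$ is $s\,\nu'[q\one_S]$.
\end{proof}

Whenever we use (2), we have $s=t$ and every $L^p(\nu')$ norm of $q$ is $O(t^{2d})$. By H\"older's inequality, if $\nu'(S)\le e^{-y}$ and $y/\log t\to\infty$, then $S$ is visited with probability at most $e^{-(1-o(1))y}$.

\subsection{A Hardy-type inequality}

Let $\av{\cdot}_{z,R}$ be the average over the cube of center $z$ and radius $R\ge1$, with the center removed. Let $\E_{z,R}$ be the part of $\E$ carried by the edges of that cube. We write $\av g_{z,R}$ for the average of the $g_x$.

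\begin{lemma}\label{poincare}
For every $\psi\ge0$,
\[
\big(\psi(z)-\av{\psi^2}_{z,R}^{1/2}\big)^2\le r_R\,\E_{z,R}(\psi),
\]
where $r_R=CR$ if $d=1$, $r_R\sim\frac2\pi\log R$ as $R\to\infty$ if $d=2$, and $r_R=C$ if $d\ge3$.
\end{lemma}

\begin{proof}
Let $n=2R+1$. The Green function of the walk on the torus of side $n$, centered at $z$, is even in each coordinate. It therefore solves the Neumann problem in the cube. By the Schwarz inequality, the squared difference between $\psi(z)$ and the mean of $\psi$ over the full cube is at most $\E_{z,R}(\psi)$ times
\[
n^{-d}\sum_{k\in(\Z/n\Z)^d\setminus\{0\}}\Big(1-\frac1d\sum_{i=1}^d\cos\frac{2\pi k_i}n\Big)^{-1}.
\]
This sum has the stated behavior, and removing the center changes the bound by a factor $1+O(R^{-d})$. Finally, the Poincar\'e inequality gives $(\av{\psi^2}^{1/2}-\av\psi)^2\le\av{\psi^2}-\av\psi^2\le CR^{2-d}\E_{z,R}(\psi)$.
\end{proof}

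\begin{lemma}\label{rigid}
Let $R=\lfloor\sqrt t\rfloor$. Let $\tilde\nu$ be a product measure, depending on $t$, whose fugacities $\varphi_x$ stay in a compact subset of $(0,\infty)$, equal $\varphi$ off $\Lambda$, and converge pointwise to $\Phi(\rho)$. Suppose that $\mu=F^2\tilde\nu$ satisfies
\[
\Ent(\mu|\tilde\nu)=o(R^d),\qquad r_R\,\tilde\nu\big[\E(F(\xi+\delta_\cdot))\big]\to0.
\]
Then $\mu[g_z]/\varphi_z\to1$ uniformly in $z$, and $\mu[h]\to H(\rho)$ for every local $h$ satisfying \eqref{growth}.
\end{lemma}

\begin{proof}
Under $\tilde\nu$ the variables $g_x/\varphi_x$ are independent, with mean one and uniformly bounded exponential moments. The entropy inequality gives
\begin{equation}\label{far}
\sup_z\mu\big[\,|\av{g_\cdot/\varphi_\cdot}_{z,R}-1|\,\big]\to0.
\end{equation}
Let $\chi$ be local with $0\le\chi\le1$. Lemma \ref{poincare} and the triangle inequality in $L^2(\chi\tilde\nu)$ give, uniformly in $z$,
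\[
\mu\Big[\frac{g_z}{\varphi_z}\chi(\eta-\delta_z)\Big]^{1/2}-\mu\Big[\Big\langle\frac{g_\cdot}{\varphi_\cdot}\chi(\eta-\delta_\cdot)\Big\rangle_{z,R}\Big]^{1/2}\to0.
\]
The choice $\chi=1$ proves the first claim, and hence tightness.

For general $\chi$ we have $\chi(\eta-\delta_x)=\chi(\eta)$ for all but boundedly many $x$. So the second expectation is $\mu[\chi]+o(1)$. Let $\chi$ be the indicator of a pattern $\xi$ on a finite set containing $z$. Then any limit point $\mu_\infty$ satisfies
\[
g(\xi(z)+1)\,\mu_\infty(\xi+\delta_z)=\Phi(\rho)\,\mu_\infty(\xi),
\]
so $\mu_\infty=\nu_\rho$. Since also $\mu[g_z]\to\nu_\rho[g_z]$, each $g_z$ is uniformly integrable, and so is $h$.
\end{proof}

\begin{corollary}\label{crude}
If $h$ satisfies \eqref{growth} and $\e>0$, there is $c>0$ such that $\PP(|\Gamma_t-\bar h|\ge\e)\le\exp\{-ct/r_{\lfloor\sqrt t\rfloor}\}$ for large $t$.
\end{corollary}

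\begin{proof}
Let $E=\{\Gamma_t\ge\bar h+\e\}$ and $R=\lfloor\sqrt t\rfloor$. Suppose that $-\log\PP(E)=o(t/r_R)$ along a sequence. Note that $t/r_R=O(R^d)$. By Lemma \ref{DV}, the time-averaged marginal $\mu$ of $\PP(\cdot|E)$ satisfies the hypotheses of Lemma \ref{rigid} with $\tilde\nu=\nu$. This contradicts $\mu[h]\ge\bar h+\e$. The same argument applies to $-h$.
\end{proof}

We end the section with two elementary facts.

\begin{lemma}\label{elem}
\begin{enumerate}
\item If $k\to\infty$ and $y/g(k)\to1$, then under the law of fugacity $y$ we have $\eta(0)/k\to1$ in every $L^p$.
\item Under the assumptions of Theorem \ref{thm1}, $K_\pm<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio of the probabilities of $j$ and $j-1$ is $y/g(j)$. By \eqref{G}, for large $k$ it is at most $1-c_\e$ when $j\ge(1+\e)k$, and at least $1+c_\e$ when $j\le(1-\e)k$. Both tails are therefore geometric beyond these points.

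(2) Both sides of \eqref{GN} are homogeneous of degree $\gamma$, so we may assume $u(z)=\max u=1$. Choose $R\le C\|u\|_1^{1/d}$ such that $\av u_{z,R}\le4^{-1/\beta}$. Jensen's inequality gives $\av{u^\beta}_{z,R}\le1/4$. By Lemma \ref{poincare}, $\E(u^{\beta/2})\ge1/(4r_R)\ge c\|u\|_1^{-\kappa}$. Since $|h_\infty(u)|\le C$, the claim follows.
\end{proof}

\section{Super-exponential estimates}\label{sec:super}

In this section and the next we work under the assumptions of Theorem \ref{thm1}. Define $m$ and $b$ by
\begin{equation}\label{scales}
m^{1+\kappa}\log m=t,\qquad b:=m\log m,\qquad\text{so that}\quad t=m^\kappa b.
\end{equation}
Then $b\sim(1+\kappa)^{-\kappa/(1+\kappa)}t^{1/(1+\kappa)}(\log t)^{\kappa/(1+\kappa)}$. Given $B>0$, we call events $E_t$ \emph{$B$-negligible} if $\varlimsup b^{-1}\log\PP(E_t)\le-B$. The assumption on $\kappa$ gives $b=o(t/r_{\lfloor\sqrt t\rfloor})$. Hence the events in Corollary \ref{crude} are $B$-negligible for every $B$.

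The first estimate says that configurations below the scale $m$ contribute only their mean.

\begin{lemma}\label{small}
Let $B,\e>0$. For all sufficiently small $\delta>0$, the event
\[
\Big|\frac1t\int_0^th(\eta_s)\one\{|\eta_s|\le\delta m\}\,ds-\bar h\Big|>\e
\]
is $B$-negligible.
\end{lemma}

The second bounds the lifetime of piles of size $m$. Let $T_\sigma$ be the Lebesgue measure of $\{s\le t:\max_x\eta_s(x)\ge\sigma m\}$.

\begin{lemma}\label{life}
For all $B,\sigma>0$ there is $C_{B,\sigma}$ such that $\{T_\sigma>C_{B,\sigma}\,m^{-\beta}b\}$ is $B$-negligible.
\end{lemma}

Both proofs rest on one static and one dynamic inequality. Since $g(k)\ge c_1k^\beta$,
\begin{equation}\label{tail}
\nu(\eta(0)=k)\le C^kk^{-\beta k},\qquad \log Z(y)\le C(1+y^{1/\beta}).
\end{equation}
Jensen's inequality gives $\av g_{z,R}\le\varphi+C\av\eta_{z,R}^\beta$. Apply the Chernoff bound to $\av\eta_{z,R}$ with exponent $\frac\beta2\log k$ per particle. We find that for each $\e_0>0$ there are $c,k_*>0$ such that
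\begin{equation}\label{static}
\nu\big(\av g_{z,R}>\e_0k^\beta\big)\le\exp\{-cR^dk\log k\},\qquad k\ge k_*,\ R\ge1.
\end{equation}

Next let $w\ge0$ be a bounded function on $\N$, let $R_j$ be radii, and let $\mu=F^2\nu$. By Lemma \ref{poincare}, $\psi_\xi(z)^2\le2\av{\psi_\xi^2}_{z,R}+2r_R\E_{z,R}(\psi_\xi)$. Take $R=R_{\xi(z)}$, multiply by $w(\xi(z))$ and use \eqref{rep}. Since the average excludes $z$, we obtain
\begin{equation}\label{hardy}
\mu\big[g_z\,w(\eta(z)-1)\big]\le2\mu\big[w(\eta(z))\av g_{z,R_{\eta(z)}}\big]+2\nu\big[w(\xi(z))\,r_{R_{\xi(z)}}\E_{z,R_{\xi(z)}}(\psi_\xi)\big].
\end{equation}

\begin{proof}[Proof of Lemma \ref{small}]
Let $k_0$ be a large integer. The function $h\one\{|\eta|\le|A|k_0\}$ is bounded and its mean is close to $\bar h$, so Corollary \ref{crude} applies to it. The remainder is at most $C\sum_{z\in A}V(\eta(z))$ in absolute value, where
\[
V(k):=k^\gamma\one\{k_0<k\le\delta m\}.
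\]
It therefore suffices to prove the following for $z\in A$ and $\e'>0$. If $k_0$ is large and then $\delta$ is small, the event $t^{-1}\int_0^tV(\eta_s(z))\,ds>\e'$ is $B$-negligible.

Put $\theta:=(\kappa-1)/2$ if $d=1$ and $\theta:=1$ otherwise. Let
\[
w(j):=(j+1)^\kappa\one\{k_0\le j\le\delta m-1\},\qquad R_j:=\big\lceil(m/j)^{(1+\theta)/d}\big\rceil.
\]
For some $\theta'>0$ we have $r_{R_j}\le C(m/j)^{\kappa-\theta'}$ when $k_0\le j\le\delta m$. Hence
\[
w(j)\,r_{R_j}\le C\delta^{\theta'}m^\kappa.
\]

Let $S$ be the set of configurations such that $\av g_{z,R_j}\le2^{-2-\kappa}c_1j^\beta$ for all $k_0\le j\le\delta m$. For these $j$ and large $t$,
\[
R_j^d\,j\log j\ge m(m/j)^\theta\log j\ge\tfrac12\delta^{-\theta}b,
\]
as one sees by treating $j\ge\sqrt m$ and $j<\sqrt m$ separately. By \eqref{static} and Lemma \ref{DV}(2), leaving $S$ during $[0,t]$ is $B$-negligible when $\delta$ is small.

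Suppose that $\mu=F^2\nu$ is carried by $S$. The left side of \eqref{hardy} is at least $c_1\mu[V(\eta(z))]$. The first term on the right is at most $\frac{c_1}2\big(\mu[V(\eta(z))]+k_0^\gamma\mu(\eta(z)=k_0)\big)$. Therefore
\begin{equation}\label{V}
\mu[V(\eta(z))]\le k_0^\gamma\,\mu(\eta(z)=k_0)+C\delta^{\theta'}m^\kappa D(F).
\end{equation}

Let $E$ be the event that the path stays in $S$, the time average of $V(\eta_s(z))$ exceeds $\e'$, and the time average of $k_0^\gamma\one\{\eta_s(z)=k_0\}$ is at most $\e'/2$. For large $k_0$, failure of the last condition is $B$-negligible by \eqref{tail} and Corollary \ref{crude}. If $\PP(E)>0$, apply \eqref{V} to the time-averaged marginal of $\PP(\cdot|E)$. Lemma \ref{DV}(1) and \eqref{scales} give
\[
\e'/2\le C\delta^{\theta'}\,b^{-1}\log(1/\PP(E)).
\]
So $E$ is $B$-negligible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{life}]
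Let $k=\lceil\sigma m\rceil$ and $w(j):=\min\{1,2^{j+1-k}\}\one\{j\ge k/2\}$. Take all the radii equal to a constant $R$. Let $S$ be the set on which $\av g_{z,R}\le\frac{c_1}8(k/2)^\beta$ for every $z\in\Lambda$. By \eqref{static} and Lemma \ref{DV}(2), leaving $S$ is $B$-negligible if $R=R(B,\sigma)$ is large.

We have $w(j)\le2w(j-1)$ except at $j=\lceil k/2\rceil$. Hence, on $S$,
\[
2w(\eta(z))\av g_{z,R}\le\tfrac12g_z\,w(\eta(z)-1)+Cm2^{-k/2}.
\]
All the $g_z$ are bounded on $S$. Summing \eqref{hardy} over $z\in\Lambda$, we get for $\mu=F^2\nu$ carried by $S$,
\[
\tfrac{c_1}2(\sigma m)^\beta\,\mu\big(\max_x\eta(x)\ge\sigma m\big)\le C|\Lambda|m2^{-k/2}+2r_R(2R+1)^dD(F).
\]
Let $E$ be the event that the path stays in $S$ and $T_\sigma>C'm^{-\beta}b$. Apply the last bound to the time-averaged marginal of $\PP(\cdot|E)$ and multiply by $t$. By Lemma \ref{DV}(1),
\[
\tfrac{c_1}2\sigma^\beta C'b\le o(1)+2r_R(2R+1)^d\log(1/\PP(E)).
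\]
It remains to choose $C'$ large.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:main}

We prove the large deviation principle with speed $b$ and rate function
\begin{equation}\label{Ihat}
\hat I(\bar h\pm y):=\inf_{M>0}\Big\{\beta M+\frac y{K_\pm M^\kappa}\Big\}
=(1+\kappa)\Big(\frac\beta\kappa\Big)^{\frac\kappa{1+\kappa}}\Big(\frac y{K_\pm}\Big)^{\frac1{1+\kappa}},\qquad y>0,
\end{equation}
and $\hat I(\bar h):=0$. By the asymptotics of $b$, this is equivalent to the theorem.

Fix $0<\sigma<1<M_1$. The rescaled mass contained in piles and its maximum are
\[
\M(\eta):=\frac1m\sum_{x}\eta(x)\one\{\eta(x)\ge\sigma m\},\qquad \M^*:=\sup_{s\le t}\M(\eta_s).
\]
Define
\[
v(j):=\Big(\frac{\min\{\max\{j/m,\sigma\},M_1\}}\sigma\Big)^{\beta/2},\qquad U(\eta):=\prod_{x\in\Lambda}\prod_{j<\eta(x)}v(j),
\]
and
\[
\A[s_1,s_2]:=-\int_{s_1}^{s_2}\frac{LU}U(\eta_s)\,ds.
\]
Note that $1\le U\le e^{Cm\M}$, with $C$ depending on $\sigma$ and $M_1$. The functional $\A$ plays the role of the holding cost. The next lemma shows that it adds to the gathering cost.

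\begin{lemma}\label{add}
For $M\ge0$ and $y\in\R$,
\[
\PP(\M^*\ge M)\le e^{-(\beta M-o(1))b},\qquad \PP\big(\A[0,t]\ge yb,\ \M^*\ge M\big)\le e^{-(y+\beta M-o(1))b}.
\]
\end{lemma}

\begin{proof}
The measure $U^2\nu$ is a product. Its one-site weights agree with those of $\nu$ for $k<\sigma m$. By \eqref{tail}, they are at most $\exp\{-k(\beta\log m-C)\}$ for $k\ge\sigma m$. Hence, for a suitable $C'$ and large $t$,
\[
\nu\big[U^2\exp\{(\beta\log m-C')m\M\}\big]\le\Big(1+\sum_{k\ge\sigma m}e^{-k}\Big)^{|\Lambda|}\le2.
\]
Let $f:=U/\nu[U^2]^{1/2}$. The last display gives $f^2\ge1/2$. It also shows that both $\nu$ and $f^2\nu$ give the set $\{\M\ge M\}$ mass at most $e^{-(\beta M-o(1))b}$. By Lemma \ref{DV}(2), the event $\{\M^*\ge M\}$ obeys the same bound under $\PP$ and under $\PP^f$. Finally, \eqref{RN} gives $d\PP^f/d\PP\ge\frac12e^{\A[0,t]}$, which proves the second inequality.
\end{proof}

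We now bound the contribution of the condensate to $\Gamma_t$ by the holding cost.

\begin{lemma}\label{hold}
Fix $B,\delta,\e$ and $M_1$. If $\sigma$ is sufficiently small, then outside a $B$-negligible event the following holds. Whenever $\M^*\le M\le M_1$ and $0\le s_1\le t$,
\[
\pm\frac1t\int_{s_1}^th(\eta_s)\one\{|\eta_s|>\delta m\}\,ds\le K_\pm M^\kappa\,\frac{\A[s_1,t]}b+\e.
\]
\end{lemma}

\begin{proof}
Let $\M(\eta)\le M$. Put $u:=\eta/m$, $p:=\max\{u,\sigma\}^{\beta/2}$ and $\psi:=p-\sigma^{\beta/2}$. Then $u\le M_1$. We claim that, uniformly in such $\eta$,
\begin{equation}\label{lyap}
-\frac{LU}U(\eta)\ge m^\beta\E(\psi)-o(m^\beta)\,\one\{\max_x\eta(x)\ge\sigma m\}.
\end{equation}
A jump from $x$ to $y$ multiplies $U$ by $v(\eta(y))/v(\eta(x)-1)$, with $v(-1):=1$. So an edge contributes to $LU/U$ only if $u\ge\sigma$ at one of its endpoints. There are at most $2dM_1/\sigma$ such edges.

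We have $g_x=m^\beta(u(x)^\beta+o(1))$ uniformly. Hence the contribution of such an edge to $-LU/U$ is
\[
\frac{m^\beta}{2d}\Big[(p(x)-p(y))\Big(\frac{u(x)^\beta}{p(x)}-\frac{u(y)^\beta}{p(y)}\Big)+o(1)\Big].
\]
Label the endpoints so that $u(x)\ge u(y)$. Then $u(x)^\beta/p(x)=p(x)$ and $u(y)^\beta/p(y)\le p(y)$. The bracket is thus at least $(p(x)-p(y))^2+o(1)$, which proves \eqref{lyap}.

Put $\tilde u:=\psi^{2/\beta}\le u\one\{u>\sigma\}$, so that $\|\tilde u\|_1\le M$. As $\sigma\to0$, $\tilde u-u\to0$ uniformly for $u\le M_1$. Therefore
\[
|m^{-\gamma}h(\eta)-h_\infty(\tilde u)|\le\omega(\sigma)+o(1),
\]
where $\omega(\sigma)\to0$ as $\sigma\to0$. By \eqref{GN},
\[
\pm h(\eta)\one\{|\eta|>\delta m\}\le m^\gamma\Big[K_\pm M^\kappa\E(\psi)+(\omega(\sigma)+o(1))\one\{\max_x\eta(x)\ge\delta m/|A|\}\Big].
\]
Integrate over $[s_1,t]$ and use \eqref{lyap} and $m^\gamma/t=m^\beta/b$. We obtain the required inequality with $\e$ replaced by
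\[
\frac{m^\beta}b\Big[o(1)\,T_\sigma+(\omega(\sigma)+o(1))\,T_{\delta/|A|}\Big].
\]
By Lemma \ref{life}, outside a $B$-negligible event this is at most $\omega(\sigma)C_{B,\delta/|A|}+o(1)$. The constant does not depend on $\sigma$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm1}]
Fix $a>\bar h$, $B>\beta$ and $0<\e<(a-\bar h)/2$, and let $M_1:=B/\beta$. Choose $\delta$ by Lemma \ref{small}, and then $\sigma$ by Lemma \ref{hold}. By Lemma \ref{add}, $\{\M^*>M_1\}$ is $B$-negligible.

Outside $B$-negligible events, $\Gamma_t\ge a$ implies
\[
K_+M^\kappa\A[0,t]\ge(a-\bar h-2\e)\,b\qquad\text{whenever }\M^*\le M\le M_1.
\]
If $K_+=0$, this is impossible. Otherwise, cover $[0,M_1]$ by finitely many intervals $[M',M]\subset[0,M_1]$ of positive length at most $\e$. By Lemma \ref{add}, the part of the event on which $\M^*\in[M',M]$ has probability at most
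\[
\exp\Big\{-\Big(\beta(M-\e)+\frac{a-\bar h-2\e}{K_+M^\kappa}-o(1)\Big)b\Big\}.
\]
In either case,
\[
\varlimsup\frac1b\log\PP(\Gamma_t\ge a)\le-\min\{B,\hat I(a-2\e)-\beta\e\}.
\]
Now let $\e\to0$ and $B\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm1}]
The upper bound shows that $\Gamma_t\to\bar h$ in probability, which settles $a=\bar h$. By symmetry it remains to treat $a>\bar h$ with $K_+>0$.

Fix a finitely supported $u\ge0$ with $h_\infty(u)>0$, and let
\[
\tau:=\frac{a-\bar h}{h_\infty(u)}\,m^{-\beta}b=o(t).
\]
Let $\tilde\nu=f^2\nu$ be the product measure with fugacities $\varphi_x=(mu(x))^\beta$ where $u(x)>0$, and $\varphi_x=\varphi$ elsewhere. By Lemma \ref{elem}(1), $\eta(x)/m\to u(x)$ in every $L^p(\tilde\nu)$.

Let $\QQ$ follow $\PP^f$ on $[0,\tau]$ and the original dynamics afterwards. By \eqref{RN} and the monotonicity of $Z$,
\begin{equation}\label{cost}
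\begin{aligned}
\Ent(\QQ|\PP)&\le\sum_x\tilde\nu[\eta(x)]\log\frac{\varphi_x}\varphi+\tau\E(\sqrt{\varphi_\cdot})\\
&=\Big(\beta\|u\|_1+(a-\bar h)\frac{\E(u^{\beta/2})}{h_\infty(u)}+o(1)\Big)b.
\end{aligned}
\end{equation}
By homogeneity, the infimum of $\E(u^{\beta/2})/h_\infty(u)$ subject to $\|u\|_1=M$ is $1/(K_+M^\kappa)$. So the infimum over $u$ of the constant in \eqref{cost} is $\hat I(a)$. In view of \eqref{ent}, it remains to prove that $\Gamma_t\to a$ in $\QQ$-probability.

Fix $\e>0$. By \eqref{ent} and \eqref{cost}, we can choose $B>\beta$ so that every $B$-negligible event has $\QQ$-probability at most $\e$ for large $t$. Take $M_1:=B/\beta$. Choose $\delta<\sum_{x\in A}u(x)$ as in Lemma \ref{small}, and then $\sigma$ as in Lemma \ref{hold}. We split $\Gamma_t$ into three parts.

The configurations with $|\eta_s|\le\delta m$ contribute $\bar h$, up to an error $\e$, by Lemma \ref{small}.

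The remaining configurations at times $s\le\tau$ contribute $a-\bar h+o(1)$ in probability. Indeed, $\QQ$ is stationary on $[0,\tau]$, the function $m^{-\gamma}h\one\{|\eta|>\delta m\}$ converges to $h_\infty(u)$ in $L^1(\tilde\nu)$, and $\tau m^\gamma h_\infty(u)/t=a-\bar h$.

For $s\ge\tau$, the process $U(\eta_s)e^{\A[\tau,s]}$ is a nonnegative local martingale under $\QQ$, and $U\ge1$. Hence, for every $y>0$,
\[
\QQ(\A[\tau,t]\ge yb\mid\eta_\tau)\le U(\eta_\tau)e^{-yb}.
\]
Since $\M$ is tight under $\tilde\nu$, we have $\log U(\eta_\tau)=O(m)=o(b)$ in probability. So the right side tends to zero. Apply Lemma \ref{hold} with $M=M_1$, $s_1=\tau$ and both signs. It shows that the last part is at most $2\e$ in absolute value.

We have discarded three $B$-negligible events, including $\{\M^*>M_1\}$. Thus $\varlimsup\QQ(|\Gamma_t-a|>4\e)\le3\e$, as required.
\end{proof}

\begin{remark}
Let $a>\bar h$ and $K_+>0$. The infimum in \eqref{Ihat} is attained at a single point $M_a$. The two proofs above then show that for every $\e>0$ and all sufficiently small $\sigma$,
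\[
\PP(|\M^*-M_a|\le\e\mid\Gamma_t\ge a)\to1.
\]
Conditioning on the deviation therefore creates a condensate of about $M_am$ particles.
\end{remark}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec:classical}

\subsection{Dimension two}

Let $R=\lfloor\sqrt t\rfloor$, so that $r_R\sim\pi^{-1}\log t$. Put
\[
\Theta(\lambda):=\sup_{\rho\ge0}\{\lambda H(\rho)-\Upsilon(\rho)\}.
\]
Then $J_2$ is the Legendre transform of $\Theta$. The functions $H$ and $\Upsilon$ are continuous, $|H|\le C(1+\Upsilon)$, and $\Upsilon$ is bounded away from zero outside any neighborhood of $\alpha$. Hence $\Theta(\lambda)=\lambda\bar h+o(\lambda)$ as $\lambda\to0$. It follows that $J_2$ is good and vanishes only at $\bar h$.

The upper bound comes from the next proposition. Since $h$ is unbounded, its proof must keep track of the mass that escapes to infinite density.

\begin{proposition}\label{liminf}
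Let $\mu_t=F_t^2\nu$ satisfy $\Ent(\mu_t|\nu)=o(t)$ and $D(F_t)\log t\to\mathcal D<\infty$ along a sequence. Then, along this sequence and for every $\lambda$,
\[
\varlimsup\lambda\mu_t[h]\le\Theta(\lambda)+\mathcal D.
\]
\end{proposition}

\begin{proof}
We may assume that $\Theta(\lambda)<\infty$. The bound \eqref{far} holds, because it uses only the entropy. With Lemma \ref{poincare} it shows that $\mu_t[g_z]$ is bounded uniformly in $z$. Passing to a subsequence, we may assume that $\mu_t\to\mu$ weakly and that $\mu_t[g_0]\to\mu[g_0]+\Delta$, with $\Delta\ge0$.

\emph{Step 1: $\mu$ is a mixture of the $\nu_\rho$.} Since $D(F_t)\to0$, \eqref{rep} and the triangle inequality give
\[
\mu[g_x\chi(\eta-\delta_x)]=\mu[g_y\chi(\eta-\delta_y)],\qquad x\sim y.
\]
This holds first for indicators of finite patterns, and then for all bounded measurable $\chi$. On a cube, $\mu(\xi)\prod_xg(1)\cdots g(\xi(x))$ therefore depends only on the number of particles. So $\mu$ is exchangeable, and by de Finetti's theorem it is a mixture of i.i.d. laws.

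The one-site law $p$ of a component is the limiting empirical distribution, which local changes do not affect. Thus, for almost every $p$,
\[
g(j+1)p(j+1)p(k)=g(k+1)p(k+1)p(j),\qquad j,k\in\N.
\]
Fixing $k$ with $p(k)>0$, we see that $p$ is the law of some fugacity. Hence $\mu=\int\nu_\rho\,\varpi(d\rho)$ for a probability measure $\varpi$, and $\int\Phi\,d\varpi<\infty$.

\emph{Step 2: $\mathcal D\ge\int\Upsilon\,d\varpi+\pi\Delta$.} We use the inequality
\begin{equation}\label{young}
(p-q)^2\ge(1-v)p^2+(1-v^{-1})q^2,\qquad v>0.
\end{equation}
Let $\xi^\ell$ be the mean of $\xi$ over the cube of radius $\ell$ around $0$. Let $v(\xi)$ be $(\varphi/\Phi(\xi^\ell))^{1/2}$, truncated to $[\e,1/\e]$. Lemma \ref{poincare}, \eqref{young} and \eqref{rep} yield
\[
r_RD(F_t)\ge\mu_t\big[g_0(1-v(\eta-\delta_0))\big]+\mu_t\big[\av{g_\cdot\,(1-v(\eta-\delta_\cdot)^{-1})}_{0,R}\big].
\]
By \eqref{far}, the last term converges to $\varphi\,\mu[1-v^{-1}]$. The local function $g_0(\e-v(\eta-\delta_0))$ is bounded, because it vanishes when $\eta(0)$ is large. Therefore
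\[
\frac{\mathcal D}\pi\ge\int\nu_\rho\big[\Phi(\rho)(1-v)+\varphi(1-v^{-1})\big]\,\varpi(d\rho)+(1-\e)\Delta.
\]
Let $\ell\to\infty$, using the law of large numbers and dominated convergence. The resulting integrand is nonnegative and increases to $\Upsilon(\rho)/\pi$ as $\e\downarrow0$. This proves the claim.

\emph{Step 3: $\varlimsup\lambda\mu_t[h]\le\lambda\mu[h]+\pi\Delta$.} Let $W:=\sum(\sqrt{g_x}-\sqrt{g_y})^2$, where the sum runs over the edges of $A$. For one such edge, apply \eqref{young} to $\psi_\xi(x)$ and $\psi_\xi(y)$ with $v^2=g(\xi(y)+1)/g(\xi(x)+1)$. Integrate over $\{\xi(x)+\xi(y)\ge k\}$. With $G_k:=\{\eta(x)+\eta(y)>k\}$, \eqref{rep} gives
\[
\mu_t\Big[g_x+g_y-\sqrt{g_x\,g(\eta(y)+1)}-\sqrt{g_y\,g(\eta(x)+1)}\,;\,G_k\Big]\le4D(F_t).
\]
By \eqref{LG},
\[
\mu_t[(\sqrt{g_x}-\sqrt{g_y})^2;G_k]\le4D(F_t)+C\mu_t[\sqrt{g_x}+\sqrt{g_y};G_k]\le4D(F_t)+Ck^{-\beta/2}.
\]
Hence $\mu_t[W]\to\mu[W]$.

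We claim that for each $\e>0$ there is $C_\e$ such that
\begin{equation}\label{pointwise}
\lambda h\le(\pi+\e)g_0+C_\e(1+W).
\end{equation}
If not, there are configurations $\eta^n$ with $|\eta^n|\to\infty$, $W(\eta^n)=o(|\eta^n|^\beta)$ and $\lambda h(\eta^n)>(\pi+\e)g(k_n)$, where $k_n:=\eta^n(0)$. Then $g(\eta^n(x))/g(k_n)\to1$ for $x\in A$. By \eqref{G}, $\eta^n(x)/k_n\to1$. Define $\rho_n$ by $\Phi(\rho_n)=g(k_n)$. Lemma \ref{elem}(1) and tameness give $H(\rho_n)=h(\eta^n)+o(k_n^\beta)$. Thus $\lambda H(\rho_n)-\Upsilon(\rho_n)\to\infty$, which contradicts $\Theta(\lambda)<\infty$.

Now apply Fatou's lemma to the difference of the two sides of \eqref{pointwise}, and let $\e\to0$. This proves Step 3.

Finally, $\lambda\mu[h]=\int\lambda H\,d\varpi\le\Theta(\lambda)+\int\Upsilon\,d\varpi$. Together with Steps 2 and 3, this proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm2}]
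Let $a>\bar h$ and $E=\{\Gamma_t\ge a\}$. Suppose that $-t^{-1}\log t\,\log\PP(E)\to\mathcal D'<\infty$ along a sequence. The time-averaged marginal $\mu_t$ of $\PP(\cdot|E)$ has $\mu_t[h]\ge a$. By Lemma \ref{DV}(1), Proposition \ref{liminf} applies along a subsequence with $\mathcal D\le\mathcal D'$. Hence $\mathcal D'\ge\sup_{\lambda\ge0}\{\lambda a-\Theta(\lambda)\}=J_2(a)$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm2}]
Let $a=\sum_i\theta_iH(\rho_i)$ be a finite convex combination with $\theta_i,\rho_i>0$. By \eqref{ent} and the definition of $J_2$, it suffices to construct $\QQ$ under which $\Gamma_t\to a$ in probability and
\begin{equation}\label{goal}
\Ent(\QQ|\PP)=\Big(\sum_i\theta_i\Upsilon(\rho_i)+o(1)\Big)\frac t{\log t}.
\end{equation}

Put $R_0:=\sqrt t/\log^2t$ and $\zeta(x):=(1-\log(1+|x|_2)/\log R_0)_+$. Then $\E(\zeta)\sim\pi/\log t$. Let $\nu_i=f_i^2\nu$ be the product measure with fugacities $\varphi^i_x$ given by
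\[
\sqrt{\varphi_x^i}=\sqrt\varphi+\big(\sqrt{\Phi(\rho_i)}-\sqrt\varphi\big)\zeta(x).
\]
Divide $[0,t]$ into consecutive intervals of lengths $\theta_it$. Let $\QQ$ start from $\nu$ and use the rates of $\PP^{f_i}$ on the $i$th interval.

At the start of the $i$th interval, the law of the configuration has entropy $O(R_0^2)$ with respect to $\nu_i$. This follows by induction, with $\nu$ as the initial reference measure. The entropy with respect to $\nu_i$ does not increase during the $i$th interval. The logarithm of the ratio of two consecutive reference measures is at most $C(R_0^2+\sum_{|x|_2\le R_0}\eta(x))$ in absolute value. This bound has mean $O(R_0^2)$ by the entropy inequality.

The restriction of $\QQ$ to the $i$th interval thus has entropy $O(R_0^2)$ with respect to $\PP^{f_i}$. By \eqref{ent}, the same is true after conditioning on any event whose probability is bounded below. Moreover, \eqref{Df} gives $D^{f_i}(F)\ge c\,\nu_i[\E(F(\xi+\delta_\cdot))]$, and $r_RR_0^2/t\to0$. By Lemma \ref{DV}(1), Lemma \ref{rigid} therefore applies to the time-averaged marginals of all these laws.

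Applied to the conditioned laws, it shows that the average of $h$ over the $i$th interval tends to $H(\rho_i)$ in probability. Hence $\Gamma_t\to a$. Applied to $\QQ$ itself, it shows that the mean of $g_x$ over the $i$th interval is $(1+o(1))\varphi_x^i$, uniformly in $x$. With $\vartheta(z):=z\log z-z+1$, we obtain
\[
\Ent(\QQ|\PP)=(1+o(1))\sum_i\frac{\theta_it}4\sum_x\sum_{y\sim x}\varphi_x^i\,\vartheta\Big(\sqrt{\varphi_y^i/\varphi_x^i}\Big).
\]
The ratios tend to $1$ uniformly, and $\vartheta(z)\sim(z-1)^2/2$ as $z\to1$. So the right side equals $(1+o(1))\sum_i\theta_it\,\E(\sqrt{\varphi^i_\cdot})$, which is \eqref{goal}.
\end{proof}

\subsection{Dimensions three and higher}

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $J_d$ is convex because $D(f)$ is convex in $f^2$, and $J_d(\bar h)=0$. For $f\in\mathcal L$, letting $R\to\infty$ in Lemma \ref{poincare} gives
\[
\big(\nu[g_zf^2]^{1/2}-\sqrt\varphi\big)^2\le CD(f).
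\]
With \eqref{growth} this yields $J_d(a)\ge c|a|-C$, so $J_d$ is good.

For the upper bound, let $a>\bar h$ and $E=\{\Gamma_t\ge a\}$, and suppose that $\PP(E)>0$. The time-averaged marginal $\mu=F^2\nu$ of $\PP(\cdot|E)$ has a bounded density, which depends only on the sites of $\Lambda$. It satisfies $\mu[h]\ge a$ and $tD(F)\le-\log\PP(E)$. Replacing $F$ by $\max\{F,1/n\}$ does not increase $D$. Normalize, and let $n\to\infty$. We obtain $D(F)\ge J_d(\mu[h])\ge J_d(a)$.

For the lower bound, fix $f\in\mathcal L$. By \eqref{RN}, $\Ent(\PP^f|\PP)=tD(f)+O(1)$. By \eqref{ent}, it suffices to show that $\Gamma_t\to\nu[hf^2]$ in $\PP^f$-probability. Let $E$ be any event with $\PP^f(E)\ge c$, and let $F^2f^2\nu$ be the time-averaged marginal of $\PP^f(\cdot|E)$. Then $F^2\le1/c$. By \eqref{Df} and Lemma \ref{DV}(1), $D(F)\le CD^f(F)=O(1/t)$. Apply Lemma \ref{rigid} to the measure $F^2\nu/\nu[F^2]$ and the functions $hf^2$ and $f^2$. It gives $\nu[hf^2F^2]\to\nu[hf^2]$. Thus the conditional mean of $\Gamma_t$ given any such event tends to $\nu[hf^2]$, which proves the convergence in probability.

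Finally, the lower bound and Corollary \ref{crude} show that $J_d(a)>0$ for $a\ne\bar h$.
\end{proof}

\end{document}
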